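\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hh}{\mathcal{H}^1}
\newcommand{\D}{\mathbf{D}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Oo}{\overline\Omega_0}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Phase field approximation of the Steiner problem]{On a phase field approximation of the planar Steiner problem: short proofs of existence, regularity, and convergence}
\author{Claude}
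\date{Autonomous unpublished manuscript}


\begin{abstract}
Bonnivard, Lemenant, and Millot proved that a phase field functional with a geodesic distance term has minimizers, that these lie in every $W^{1,p}$ with $p<\infty$, and that their sublevel sets converge to a solution of the planar Steiner problem. We give short and self-contained proofs of these results. Existence and regularity both come from one inequality for weighted distances, with no discretization and no auxiliary minimization problem. In the singular limit, we replace the lower bound of Bonnivard, Lemenant, and Santambrogio by a greedy construction of a polygonal set whose length is controlled by the energy, with an asymptotically sharp constant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The planar Steiner problem asks for a shortest compact connected set containing a prescribed compact subset of $\R^2$. Since the works of Modica and Mortola \cite{MM} and of Ambrosio and Tortorelli \cite{ATo}, length has commonly been approximated by elliptic {\sl phase field} energies. These energies do not see connectedness. Lemenant and Santambrogio \cite{LS}, and then Bonnivard, Lemenant, and Santambrogio \cite{BLS}, restored this constraint by penalizing a geodesic distance weighted by the phase field (see \cite{BOO,CFM} for other approaches). For a variant of their functional, Bonnivard, Lemenant, and Millot \cite{BLM} obtained existence, regularity, and convergence of minimizers. The purpose of this article is to prove the two main theorems of \cite{BLM} by simpler means. We first recall the setting.
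\vskip3pt

Let $\Omega_0$ and $\Omega$ be bounded open subsets of $\R^2$, with $\Omega_0$ convex, $\Omega$ smooth, and $\Oo\subset\Omega$. A {\sl curve} $\Gamma:a\leadsto b$ is the image of a Lipschitz map $[0,1]\to\Oo$ sending $0$ to $a$ and $1$ to $b$. A Borel weight $w:\Oo\to[0,\infty)$ defines the distance
$$\D(w;a,b):=\inf_{\Gamma:a\leadsto b}\int_\Gamma w\,d\Hh\,.$$
Let $a_0\in\Oo$, and let $\mu$ be a finite positive measure on $\Oo$, of total mass $\|\mu\|$. Given $\eps,\lambda_\eps,\delta_\eps\in(0,1)$, set
\begin{align*}
A_\eps(u)&:=\int_\Omega\Big(\eps|\nabla u|^2+\frac{(1-u)^2}{4\eps}\Big)\,dx\,,\\
F^\mu_\eps(u)&:=A_\eps(u)+\frac1{\lambda_\eps}\int_{\Oo}\D(\delta_\eps+u^2;a_0,x)\,d\mu\,.
\end{align*}
Sobolev functions are evaluated on curves through their precise representatives. The first theorem concerns the problem
\begin{equation}\label{pb}
\min\big\{F^\mu_\eps(u): u\in 1+H^1_0(\Omega)\cap L^\infty(\Omega)\big\}\,.
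\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{BLM}}]\label{thm1}
The minimum in \eqref{pb} is attained. Every minimizer takes its values in $[0,1]$ and lies in $W^{1,p}(\Omega)$ for all $p<\infty$, hence in $C^{0,\alpha}(\overline\Omega)$ for all $\alpha\in(0,1)$.
\end{theorem}

The second theorem relates \eqref{pb} to the Steiner problem
\begin{equation}\label{steiner}
\mathscr S:=\inf\big\{\Hh(K): K\subset\R^2\text{ compact and connected},\ \{a_0\}\cup\spt\mu\subset K\big\}
\end{equation}
in the regime
\begin{equation}\label{regime}
\lambda_\eps\to0\quad\text{and}\quad\delta_\eps/\lambda_\eps\to0\qquad\text{as }\eps\to0\,.
\end{equation}

\begin{theorem}\label{thm2}
Suppose that \eqref{regime} holds and that $\spt\mu$ contains a point other than $a_0$. Let $\eps_k\downarrow0$, and let $u_k$ solve \eqref{pb} for $\eps=\eps_k$. Then there is a minimizer $K_*\subset\Oo$ of \eqref{steiner} such that, along a subsequence, the sets $\{u_k\leq t\}$ converge to $K_*$ in the Hausdorff distance for all $t\in(0,1)$, and
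\begin{enumerate}
\item[(i)] $F^\mu_{\eps_k}(u_k)\to\Hh(K_*)$;
\item[(ii)] $\D(\delta_{\eps_k}+u_k^2;a_0,\cdot)\to\dist(\cdot,K_*)$ uniformly on $\Oo$;
\item[(iii)] $u_k\to1$ in $C^2_{\rm loc}(\overline\Omega\setminus K_*)$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.2]{BLM}, where it is also assumed that $\delta_\eps=\lambda_\eps^\beta$ with $\beta\in(1,2)$, and that $\Hh(\spt\mu)<\infty$. The restriction $\beta<2$ was expected there to be superfluous. We allow $\mathscr S=+\infty$, which can happen even if $\Hh(\spt\mu)<\infty$ (see Remark \ref{reminf}).
\vskip3pt

In \cite{BLM}, Theorem \ref{thm1} is reached in several stages. The authors take $\mu$ with finite support, freeze a family of upper Ahlfors regular curves, and establish uniform estimates for the resulting linear problem. They then minimize over the curves and approximate a general $\mu$ by discrete measures. To treat every minimizer, they repeat the scheme for a penalized functional. The method of frozen competitors has recently been adapted to the Plateau problem by Machefert \cite{Ma}.

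We work with $F^\mu_\eps$ itself. The key fact is that erasing a bounded weight on a set $E$ lowers the distance by at most a multiple of the Hausdorff content of $E$ (Lemma \ref{erase}). Taking for $E$ the set where a weakly convergent sequence is not close to its limit, we get lower semicontinuity, so that the direct method applies. Taking for $E$ the support of a test function, we find that every minimizer solves a linear equation whose source is a measure with linear growth. The $W^{1,p}$ regularity then follows from H\"older's inequality.

The hard part of Theorem \ref{thm2} is the bound $\Hh(K_*)\leq\liminf_kA_{\eps_k}(u_k)$, which \cite{BLM} imports from \cite[Lemma 3.1]{BLS}. The proof in \cite{BLS} relies on an averaged directional Minkowski content, on tangent lines to continua of finite length, and on a density theorem for measures. We prove instead an inequality at fixed $\eps$ (Proposition \ref{tree}). It provides a connected union of segments, of length at most $(1+o(1))A_{\eps_k}(u_k)$, which passes near every point of $K_*$. The bound is then a consequence of Go\l\k{a}b's theorem. No result of \cite{BLM,BLS,LS} is used.
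\vskip3pt

Several ingredients have antecedents. Lemma \ref{erase} extends the replacement of an arc by a chord in \cite[Section 2.3]{BLM}. Lemma \ref{egorov} is a standard maximal function argument (compare \cite[Section 4.8]{EG}), and small exceptional sets play a similar role in the work of Dong, Li, and Xu \cite{DLX} on distances induced by Sobolev metrics. The potential estimate in Subsection \ref{secreg} is classical. Measuring a continuum by disjoint connected pieces, or by polygonal trees, underlies the proofs of Go\l\k{a}b's theorem by Alberti and Ottolini \cite{AO} and by Swanepoel \cite{Sw}. Separated pieces and their projections also appear in \cite[Section 2]{BLS}, where they give a bound with a non-sharp constant. Our upper bound uses the profile of \cite{ATo}. Finally, the definition of $K_*$ comes from \cite{BLS}, while the localization of the source in Proposition \ref{EL} and the last two steps of the proof of Theorem \ref{thm2} follow the ideas of \cite[Section 4.1]{BLM}.
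\vskip3pt

Section \ref{sec2} lists the classical facts that we use and contains the proof of Theorem \ref{thm1}. Section \ref{sec3} is devoted to Theorem \ref{thm2}.

\section{Existence and regularity for an arbitrary finite measure}\label{sec2}

In this section $\eps$ is fixed, and we write $\delta=\delta_\eps$ and $\lambda=\lambda_\eps$.

\subsection{Notation and classical facts}

For $X\subset\R^2$, we set $V_s(X):=\{x\in\R^2:\dist(x,X)<s\}$. The Hausdorff content $\Hh_\infty(X)$ is the infimum of $\sum_i\diam X_i$ over all countable covers $\{X_i\}$ of $X$. Functions in $1+H^1_0(\Omega)$ are extended by $1$ outside $\Omega$. The precise representative of a function is the limit of its averages over $B(x,r)$ as $r\downarrow0$ where this limit exists, and $0$ elsewhere. We shall use the following facts.

\begin{enumerate}
\item[(F1)] $\Hh$-almost every point is a Lebesgue point of a given function in $W^{1,1}_{\rm loc}(\R^2)$ \cite[Section 3.7]{AFP}. Hence, up to $\Hh$-null sets, which do not affect $\D$, taking precise representatives respects sums, squares, truncations, and inequalities.
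\vskip3pt

\item[(F2)] Two distinct points of a compact connected set $K$ with $\Hh(K)<\infty$ are joined by an injective Lipschitz path in $K$ \cite[Theorem 4.4.7]{AT}.
\vskip3pt

\item[(F3)] (Go\l\k{a}b's theorem.) If the sets $P_k\subset\R^2$ are compact and connected, and $\sup_{x\in K}\dist(x,P_k)\to0$, then $\Hh(K)\leq\liminf_k\Hh(P_k)$. See \cite[Section 2]{Sw} for this formulation.
\vskip3pt

\item[(F4)] Let $U,U'\subset\R^2$ be open with $\overline{U'}\subset U$, and let $m\geq0$ be an integer. If $v\in H^1_0(\Omega)$ and $\Delta v\in H^m(U\cap\Omega)$, then
$$\|v\|_{H^{m+2}(U'\cap\Omega)}\leq C\big(\|\Delta v\|_{H^m(U\cap\Omega)}+\|v\|_{L^2(U\cap\Omega)}\big)\,,$$
with $C$ independent of $v$ (see \cite[Sections 8.3 and 8.4]{GT}).
\end{enumerate}

The function $\D(w;\cdot,\cdot)$ is symmetric, nondecreasing in $w$, and satisfies the triangle inequality. Since $\Oo$ is convex, $\D(w;a_0,\cdot)$ is $(\sup w)$-Lipschitz. By stopping a curve $\Gamma:a_0\leadsto x$ at one of its points, we see that
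\begin{equation}\label{stop}
\D(w;a_0,y)\leq\int_\Gamma w\,d\Hh\qquad\forall y\in\Gamma\,.
\end{equation}
Lastly, the function $a\mapsto\sqrt{\delta+a^2}$ is $1$-Lipschitz and at least $\sqrt\delta$, so that
\begin{equation}\label{ratio}
\delta+a^2\leq\big(1+|a-b|/\sqrt\delta\,\big)^2(\delta+b^2)\qquad\forall a,b\in\R\,.
\end{equation}

\subsection{Existence of minimizers}

We begin with the inequality on which the whole section rests.

\begin{lemma}\label{erase}
Let $w:\Oo\to[0,2]$ and $E\subset\R^2$ be Borel. For every curve $\Gamma:a_0\leadsto x$,
$$\D(w;a_0,x)\leq\int_{\Gamma\setminus E}w\,d\Hh+2\Hh_\infty(E)\,.$$
\end{lemma}

\begin{proof}
We may assume that $x\neq a_0$ and, by (F2), that $\Gamma$ has an injective arclength parametrization $\gamma:[0,L]\to\Gamma$ from $a_0$ to $x$. Set $\dd:=\D(w;a_0,\cdot)$ and $f:=\dd\circ\gamma$. The triangle inequality gives $|f(t)-f(s)|\leq\int_s^tw\circ\gamma$ for $s<t$. Thus $f$ is Lipschitz and $|f'|\leq w\circ\gamma$ a.e. With $I:=\gamma^{-1}(\Gamma\setminus E)$, the intermediate value theorem yields
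$$[0,\dd(x)]\subset f(I)\cup\dd(E\cap\Oo)\,.$$
The first set on the right has measure at most $\int_I|f'|\leq\int_{\Gamma\setminus E}w\,d\Hh$. The second has outer measure at most $2\Hh_\infty(E)$, because $\dd$ is $2$-Lipschitz.
\end{proof}

\begin{lemma}\label{egorov}
Let $\{f_n\}$ be bounded in $H^1(\R^2)$ and tend to $0$ in $L^2(\R^2)$. There are open sets $E_n$ such that $\Hh_\infty(E_n)\to0$ and $\sup_{\R^2\setminus E_n}|f_n|\to0$.
\end{lemma}

\begin{proof}
Choose positive numbers $\rho_n\to0$ with $\|f_n\|_{L^2}\leq\rho_n^2$. Let $E_n$ be the open set of points $x$ such that
$$\int_{B(x,r)}|\nabla f_n|^2\,dy>\frac r{\sqrt{\rho_n}}\quad\text{for some }r\in(0,\rho_n]\,.$$
The $5r$-covering theorem gives $\Hh_\infty(E_n)\leq10\sqrt{\rho_n}\,\|\nabla f_n\|_{L^2}^2\to0$. For $x\notin E_n$, let $m(r)$ be the average of $f_n$ over $B(x,r)$. Then $|m(\rho_n)|\leq\rho_n$, and by Poincar\'e's inequality,
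$$|m(r/2)-m(r)|\leq C\|\nabla f_n\|_{L^2(B(x,r))}\leq Cr^{1/2}\rho_n^{-1/4}\qquad\forall r\in(0,\rho_n]\,.$$
Summing over $r=2^{-j}\rho_n$, $j\geq0$, we obtain $|f_n(x)|\leq\rho_n+C\rho_n^{1/4}$.
\end{proof}

\begin{proposition}\label{exist}
Problem \eqref{pb} has a solution, and every solution satisfies $0\leq u\leq1$.
\end{proposition}

\begin{proof}
Replacing $u$ by $\max(\min(u,1),0)$ increases no term of $F^\mu_\eps$, and it strictly decreases $\int_\Omega(1-u)^2\,dx$ unless $0\leq u\leq1$ a.e. This proves the second claim. (It also shows that allowing unbounded competitors would not change the minimizers.)

We can therefore take a minimizing sequence with $0\leq u_n\leq1$. A subsequence converges weakly in $H^1(\Omega)$ and strongly in $L^2(\Omega)$ to some $u\in1+H^1_0(\Omega)$ with $0\leq u\leq1$. Let $E_n$ be given by Lemma \ref{egorov} for $f_n:=u_n-u$, and set $\sigma_n:=\sup_{\R^2\setminus E_n}|f_n|$. We apply Lemma \ref{erase} to $\delta+u^2$ and $E_n$, use \eqref{ratio} on $\Gamma\setminus E_n$, and take the infimum over $\Gamma$. This gives, for all $x\in\Oo$,
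$$\D(\delta+u^2;a_0,x)\leq\big(1+\sigma_n/\sqrt\delta\,\big)^2\,\D(\delta+u_n^2;a_0,x)+2\Hh_\infty(E_n)\,.$$
Integrating with respect to $\mu$ and using the weak lower semicontinuity of $A_\eps$, we conclude that $F^\mu_\eps(u)\leq\liminf_nF^\mu_\eps(u_n)$.
\end{proof}

\subsection{Regularity of minimizers}\label{secreg}

The next proposition serves as an Euler--Lagrange equation. It uses one-sided variations only, and does not require geodesics to exist.

\begin{proposition}\label{EL}
Let $u$ solve \eqref{pb}. Set $\dd:=\D(\delta+u^2;a_0,\cdot)$ and
$$Z(u):=\big\{x\in\Oo:\dd(x)\leq\max_{\spt\mu}\dd\big\}\,.$$
Then the distribution $\nu:=2\eps\Delta u+\frac1{2\eps}(1-u)\in\mathscr D'(\Omega)$ is a nonnegative measure supported in the compact set $Z(u)$, and
\begin{equation}\label{growth}
\nu\big(B(y,r)\big)\leq\frac{8\|\mu\|}{\lambda\sqrt\delta}\,r\qquad\forall y\in\R^2,\ \forall r>0\,.
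\end{equation}
\end{proposition}

\begin{proof}
Fix $\varphi\in C^\infty_c(\Omega)$ with $0\leq\varphi\leq1$, and let $t>0$. By the definition of $\nu$,
\begin{equation}\label{expand}
A_\eps(u\pm t\varphi)=A_\eps(u)\mp t\langle\nu,\varphi\rangle+O(t^2)\,.
\end{equation}

\noindent{\it Step 1 (sign).} The competitor $\tilde u:=(u-t\varphi)_+$ satisfies $\tilde u^2\leq u^2$, so its $\D$-term is at most that of $u$. Minimality gives $A_\eps(u)\leq A_\eps(\tilde u)\leq A_\eps(u-t\varphi)$, and then $\langle\nu,\varphi\rangle\geq0$ by \eqref{expand}. Hence $\nu$ is a nonnegative Radon measure in $\Omega$.
\vskip3pt

\noindent{\it Step 2 (growth).} Set $E:=\spt\varphi$, $w:=\delta+u^2$, and $\theta_t:=(1+t/\sqrt\delta)^2-1$. Given $x\in\spt\mu$ and $\kappa>0$, choose $\Gamma:a_0\leadsto x$ with $\int_\Gamma w\,d\Hh\leq\dd(x)+\kappa$. By \eqref{ratio},
\begin{equation}\label{vary}
\D\big(\delta+(u+t\varphi)^2;a_0,x\big)\leq\dd(x)+\kappa+\theta_t\int_{\Gamma\cap E}w\,d\Hh\,.
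\end{equation}
Lemma \ref{erase} gives $\int_{\Gamma\setminus E}w\,d\Hh\geq\dd(x)-2\diam E$, so the integral in \eqref{vary} is at most $\kappa+2\diam E$. We let $\kappa\downarrow0$ and integrate with respect to $\mu$. By minimality and \eqref{expand},
\begin{equation}\label{compare}
0\leq F^\mu_\eps(u+t\varphi)-F^\mu_\eps(u)\leq-t\langle\nu,\varphi\rangle+O(t^2)+\frac{2\theta_t\|\mu\|}\lambda\diam E\,.
\end{equation}
Dividing by $t$ and letting $t\downarrow0$, we get $\langle\nu,\varphi\rangle\leq4\|\mu\|(\lambda\sqrt\delta)^{-1}\diam E$. The supremum over all $\varphi$ supported in $B(y,r)\cap\Omega$ gives \eqref{growth}.
\vskip3pt

\noindent{\it Step 3 (support).} Suppose that $E\cap Z(u)=\emptyset$. By compactness, $\dd>\max_{\spt\mu}\dd+\kappa$ on $E\cap\Oo$ when $\kappa$ is small. In view of \eqref{stop}, the curve $\Gamma$ of Step 2 then misses $E$. So the integral in \eqref{vary} vanishes, \eqref{compare} holds without its last term, and $\langle\nu,\varphi\rangle=0$.
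\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{exist} and the Sobolev embedding, it remains to show that any minimizer $u$ lies in $W^{1,p}(\Omega)$ for $2<p<\infty$. Let $\nu$ be as in Proposition \ref{EL}, and let $\Phi(x):=\frac1{2\pi}\int\log|x-y|\,d\nu(y)$, so that $\Delta\Phi=\nu$. With $s:=(p-\frac32)/(p-1)\in(0,1)$, H\"older's inequality gives, for a.e. $x$,
$$|\nabla\Phi(x)|^p\leq\Big(\int\frac{d\nu(y)}{|x-y|}\Big)^p\leq\Big(\int\frac{d\nu(y)}{|x-y|^{3/2}}\Big)\Big(\int\frac{d\nu(y)}{|x-y|^s}\Big)^{p-1}.$$
By \eqref{growth}, the last integral is at most $\nu(\Omega)+C\sum_{j\geq0}2^{-j(1-s)}$, uniformly in $x$. The first factor is integrable over $\Omega$ by Fubini's theorem. Hence $\Phi\in W^{1,p}(\Omega)$.

The function $2\eps u-\Phi$ has a bounded Laplacian in $\Omega$, so it is of class $C^1$ there, and $u\in W^{1,p}_{\rm loc}(\Omega)$. Finally, $v:=1-u\in H^1_0(\Omega)$ satisfies
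\begin{equation}\label{homog}
4\eps^2\Delta v=v\quad\text{in }\Omega\setminus Z(u)\,.
\end{equation}
Iterating (F4) shows that $u$ is smooth in $\overline\Omega\setminus Z(u)$. This set is a neighborhood of $\partial\Omega$ in $\overline\Omega$, and so $u\in W^{1,p}(\Omega)$.
\end{proof}

\section{Asymptotics of minimizers}\label{sec3}

\subsection{The lower bound}

In this subsection, $u$ is any function in $1+H^1_0(\Omega)$ whose extension by $1$ is continuous on $\R^2$. We write $A_\eps(u;U)$ for the integral defining $A_\eps(u)$, taken over $U$. We first show that a curve along which $u$ is small is surrounded by an energy nearly as large as its chord.

\begin{lemma}\label{slice}
Let $\Gamma:a\leadsto b$ be a curve, and let $\sigma>0$. Then
$$|a-b|^{1/2}\leq\Big(\int_\Gamma u^2\,d\Hh\Big)^{1/2}+\Big(\big(1+\tfrac{2\eps}\sigma\big)A_\eps\big(u;V_\sigma(\Gamma)\big)\Big)^{1/2}.$$
\end{lemma}

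\begin{proof}
For $v\in H^1(-\sigma,\sigma)$ and $0<y<\sigma$, we have $2v(0)^2\leq v(y)^2+v(-y)^2+2\int_{-\sigma}^\sigma|vv'|$. Averaging in $y$ and using $|vv'|\leq\eps|v'|^2+v^2/(4\eps)$, we find
\begin{equation}\label{oned}
v(0)^2\leq\Big(1+\frac{2\eps}\sigma\Big)\int_{-\sigma}^\sigma\Big(\eps|v'|^2+\frac{v^2}{4\eps}\Big)\,dy\,.
\end{equation}
Choose coordinates in which $a=(0,0)$ and $b=(\ell,0)$ with $\ell=|a-b|$. For $s\in[0,\ell]$, let $z(s)$ be the lowest point of $\Gamma$ with abscissa $s$. Its ordinate is lower semicontinuous in $s$, so $z$ is Borel. For a.e. $s$, we may apply \eqref{oned} to $1-u$ on the open vertical segment of length $2\sigma$ centered at $z(s)$. These segments lie in $V_\sigma(\Gamma)$, and Fubini's theorem gives
$$\int_0^\ell\big(1-u(z(s))\big)^2\,ds\leq\Big(1+\frac{2\eps}\sigma\Big)A_\eps\big(u;V_\sigma(\Gamma)\big)\,.$$
Since orthogonal projections do not increase $\Hh$, we also have $\int_0^\ell u(z(s))^2\,ds\leq\int_\Gamma u^2\,d\Hh$. The lemma follows from the triangle inequality in $L^2(0,\ell)$, applied to $1=u\circ z+(1-u\circ z)$.
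\end{proof}

We now grow a connected set one segment at a time, in such a way that each segment is paid for by a separate portion of the energy.

\begin{proposition}\label{tree}
Let $r\in(0,1)$ satisfy $\eps\leq r^3$, and set $Y:=\{x\in\Oo:\D(u^2;a_0,x)<r^3\}$. There is a compact connected set $P$ such that
$$Y\subset V_{4r}(P)\qquad\text{and}\qquad\Hh(P)\leq\Big(\frac{1+2r}{1-r}\Big)^2A_\eps(u)\,.$$
\end{proposition}

\begin{proof}
{\it Step 1 (construction).} Set $R:=r+2r^2<3r$ and $x_0:=a_0$. Suppose that $x_0,\dots,x_{j-1}$ have been chosen, and let $\rho_j:=\dist(\cdot,\{x_0,\dots,x_{j-1}\})$. If $\rho_j<4r$ on $Y$, we stop. Otherwise, we pick $y\in Y$ with $\rho_j(y)\geq4r$, and a curve $\Gamma:a_0\leadsto y$ with $\int_\Gamma u^2\,d\Hh<r^3$.

Following a parametrization of $\Gamma$ from $a_0$ to $y$, let $x_j$ be the position at the {\sl last} time when $\rho_j=R$. As $|y-x_j|\geq4r-R>r$, the path later meets $\partial B(x_j,r)$. Let $\Gamma_j$ be the part of it that runs from that last time to the first such meeting. Then the endpoints of $\Gamma_j$ are at distance $r$ from each other, and
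\begin{equation}\label{pieces}
\int_{\Gamma_j}u^2\,d\Hh<r^3\,,\qquad\Gamma_j\subset\overline B(x_j,r)\setminus\bigcup_{i<j}B(x_i,R)\,.
\end{equation}

\noindent{\it Step 2 (length).} By \eqref{pieces}, $\dist(\Gamma_i,\Gamma_j)\geq R-r=2r^2$ for $1\leq i<j$. The sets $U_j:=V_{r^2}(\Gamma_j)$ are therefore pairwise disjoint. Lemma \ref{slice} with $\sigma=r^2$ gives $r(1-r)^2\leq(1+2r)A_\eps(u;U_j)$, that is,
$$R\leq\Big(\frac{1+2r}{1-r}\Big)^2A_\eps(u;U_j)\,.$$
Summing over $j$, we see that the construction stops with finitely many points $x_0,\dots,x_N$, and that $NR\leq\big(\frac{1+2r}{1-r}\big)^2A_\eps(u)$. Since $\rho_j(x_j)=R$, each $x_j$ with $j\geq1$ is joined to an earlier point by a segment of length $R$. The union $P$ of $\{a_0\}$ and these $N$ segments is connected and has length at most $NR$. The stopping rule gives $Y\subset V_{4r}(P)$.
\end{proof}

\subsection{The upper bound}

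Set $c_\eps:=\exp\big(-\dist(\Oo,\partial\Omega)/(2\eps)\big)$, and note that $c_\eps\to0$ as $\eps\to0$.

\begin{lemma}\label{upper}
Let $K\subset\Oo$ be compact and connected, with $a_0\in K$ and $L:=\Hh(K)<\infty$. Then
$$\min F^\mu_\eps\leq\frac{L+\pi\eps}{(1-c_\eps)^2}+\frac{\delta_\eps}{\lambda_\eps}L\|\mu\|+\frac2{\lambda_\eps}\int_{\Oo}\dist(x,K)\,d\mu\,.$$
\end{lemma}

\begin{proof}
{\it Step 1.} We recall the proof of the classical area bound
\begin{equation}\label{tube}
\mathcal L^2\big(V_s(K)\big)\leq2sL+\pi s^2\qquad\forall s>0\,.
\end{equation}
Let $S\subset K$ be finite. Starting from $\{a_0\}$, use (F2) to join each point of $S$ in turn to the set already built, by an arc in $K$ stopped at its first contact with that set. We obtain a finite tree whose edges are non-overlapping arcs in $K$ and whose vertices include $S$. The chords of its edges have total length at most $L$. Add these chords one at a time, moving away from $a_0$. Attaching a segment $[a,b]$ to a set containing $a$ increases the area of its $s$-neighborhood by at most $\mathcal L^2\big(V_s([a,b])\setminus B(a,s)\big)=2s|a-b|$. Hence $\mathcal L^2(V_s(S))\leq\pi s^2+2sL$, and \eqref{tube} follows by letting $S$ increase to a dense subset of $K$.
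\vskip3pt

\noindent{\it Step 2.} Let $\rho:=\dist(\cdot,K)$ and $u:=1-(e^{-\rho/(2\eps)}-c_\eps)_+/(1-c_\eps)$. This Lipschitz function takes its values in $[0,1]$, equals $1$ on $\partial\Omega$, and vanishes on $K$. Using $|\nabla\rho|\leq1$ and \eqref{tube}, we get
$$(1-c_\eps)^2A_\eps(u)\leq\frac1{2\eps}\int_{\R^2}e^{-\rho/\eps}\,dx=\frac1{2\eps}\int_0^\infty\mathcal L^2\big(V_{\eps s}(K)\big)e^{-s}\,ds\leq L+\pi\eps\,.$$
Any $x\in\Oo$ can be reached from $a_0$ by an arc in $K$ followed by a segment of length $\rho(x)$. Thus $\D(\delta_\eps+u^2;a_0,x)\leq\delta_\eps L+2\rho(x)$, and the lemma follows.
\end{proof}

\subsection{Convergence to the Steiner problem}

We can now combine the two bounds.

\begin{proof}[Proof of Theorem \ref{thm2}]
{\it Step 1 (the limit set).} By Theorem \ref{thm1}, each $u_k$ is continuous with values in $[0,1]$. The functions $\dd_k:=\D(\delta_{\eps_k}+u_k^2;a_0,\cdot)$ are $(1+\delta_{\eps_k})$-Lipschitz and vanish at $a_0$. Along a subsequence, they converge uniformly on $\Oo$ to a $1$-Lipschitz function $\dd_*\geq0$. We set
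$$K_*:=\{\dd_*=0\}\,,\qquad r_k:=\big(\eps_k+\|\dd_k-\dd_*\|_\infty\big)^{1/3}\,,\qquad Y_k:=\{\dd_k<r_k^3\}\,.$$
Then $r_k\to0$ and $K_*\subset Y_k\subset\{\dd_*<2r_k^3\}$. By compactness, for every $s>0$,
\begin{equation}\label{squeeze}
K_*\subset Y_k\subset V_s(K_*)\quad\text{for $k$ large}\,.
\end{equation}
By \eqref{stop}, every point of $Y_k$ is joined to $a_0$ by a curve in $Y_k$. Hence $K_*$ is connected, being the Hausdorff limit of the compact connected sets $\overline{Y_k}$.

Next, $\int\dd_k\,d\mu\leq\lambda_{\eps_k}\min F^\mu_{\eps_k}$. So for every $K$ as in Lemma \ref{upper}, we obtain in the limit
$$\int_{\Oo}\dd_*\,d\mu\leq2\int_{\Oo}\dist(x,K)\,d\mu\,.$$
The right-hand side can be made arbitrarily small, by taking for $K$ the union of the segments from $a_0$ to the points of a fine finite net of $\Oo$. Thus $\dd_*=0$ on $\spt\mu$, and $K_*$ is admissible in \eqref{steiner}.
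\vskip3pt

\noindent{\it Step 2 (minimality of $K_*$ and proof of {\rm(i)}).} For $k$ large, Proposition \ref{tree} applies to $u_k$ with $r=r_k$. Since $\D(u_k^2;a_0,\cdot)\leq\dd_k$, the resulting set $P_k$ satisfies $K_*\subset Y_k\subset V_{4r_k}(P_k)$. By (F3),
$$\mathscr S\leq\Hh(K_*)\leq\liminf_{k\to\infty}\Hh(P_k)\leq\liminf_{k\to\infty}F^\mu_{\eps_k}(u_k)\,.$$
Conversely, let $K$ be admissible in \eqref{steiner} and of finite length. Its projection onto the convex set $\Oo$ is admissible and no longer than $K$. For this projection, the last term in Lemma \ref{upper} vanishes, and \eqref{regime} gives $\limsup_kF^\mu_{\eps_k}(u_k)\leq\Hh(K)$. Hence $\limsup_kF^\mu_{\eps_k}(u_k)\leq\mathscr S$, which is also true if $\mathscr S=+\infty$. This proves (i) and the equality $\Hh(K_*)=\mathscr S$.
\vskip3pt

\noindent{\it Step 3 (proof of {\rm(iii)}).} Since $\spt\mu\subset K_*\subset Y_k$, the set $Z(u_k)$ of Proposition \ref{EL} lies in $Y_k$. Fix $s>0$, and take $k$ so large that \eqref{squeeze} holds. For $y\in\Omega\setminus V_{3s}(K_*)$, the square $Q:=y+(-s,s)^2$ misses $Z(u_k)$. By \eqref{homog}, $v_k:=1-u_k$ solves $4\eps_k^2\Delta v_k=v_k$ in $Q\cap\Omega$. The positive function
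$$\omega(x):=\Big(\cosh\frac{x_1-y_1}{2\eps_k}+\cosh\frac{x_2-y_2}{2\eps_k}\Big)\Big/\cosh\frac s{2\eps_k}$$
solves the same equation, and $\omega\geq1$ on $\partial Q$. As $v_k\leq1$ in $\Omega$ and $v_k=0$ on $\partial\Omega$, the maximum principle gives $0\leq v_k(y)\leq\omega(y)\leq4e^{-s/(2\eps_k)}$. We now apply (F4) with $m=0$ and then with $m=2$, on nested sets. Each application costs a factor $C\eps_k^{-2}$. Since $H^4$ embeds in $C^2$ in the plane, we arrive at
$$\|v_k\|_{C^2(\overline\Omega\setminus V_{4s}(K_*))}\leq C\eps_k^{-4}e^{-s/(2\eps_k)}\,,$$
with $C$ independent of $k$. This proves (iii).
\vskip3pt

\noindent{\it Step 4 (sublevel sets and proof of {\rm(ii)}).} Let $x,y\in\Oo$ and $0<s\leq|x-y|$. Every curve from $x$ to $y$ has length at least $s$ inside $B(x,s)$, whence
\begin{equation}\label{exit}
s\inf_{B(x,s)\cap\Oo}u_k^2\leq\D(\delta_{\eps_k}+u_k^2;x,y)\leq\dd_k(x)+\dd_k(y)\,.
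\end{equation}
The assumption on $\spt\mu$ ensures that $\diam K_*>0$. Fix $t\in(0,1)$ and $0<s\leq\frac12\diam K_*$. By (iii), $\{u_k\leq t\}\subset V_s(K_*)$ for $k$ large. Conversely, for each $x\in K_*$ there is $y\in K_*$ with $|x-y|\geq s$, and the right-hand side of \eqref{exit} is then at most $2r_k^3$. So $K_*\subset V_s(\{u_k\leq t\})$ as soon as $2r_k^3<st^2$. This proves the Hausdorff convergence.

Finally, $\dd_*\leq\dist(\cdot,K_*)$ because $\dd_*$ is $1$-Lipschitz and vanishes on $K_*$. If $x\in\Oo$ and $0<s<\dist(x,K_*)$, then \eqref{exit} with $y=a_0$, together with (iii), gives $s\leq\dd_*(x)$. Therefore $\dd_*=\dist(\cdot,K_*)$, which is (ii).
\end{proof}

\begin{remark}\label{reminf}
The argument in \cite[Section 4.1]{BLM} uses $\mathscr S<\infty$, which is deduced there from $\Hh(\spt\mu)<\infty$. This implication can fail. The compact set
$$\{0\}\cup\bigcup_{n\geq1}\big(8^{-n}\mathbb Z^2\cap[0,2^{-n}]^2\big)$$
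is countable, so it is $\Hh$-null and is the support of a finite measure. For each $n$, it contains $16^n$ points at mutual distances at least $8^{-n}$. A connected set containing it thus has length at least $16^n\cdot8^{-n}/2=2^{n-1}$ for every $n$. The proof above needs no uniform energy bound and covers this case, in which (i) reads $F^\mu_{\eps_k}(u_k)\to+\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AO} G. Alberti and M. Ottolini, {\it On the structure of continua with finite length and Go\l\k{a}b's semicontinuity theorem}, Nonlinear Anal. {\bf 153} (2017), 35--55.

\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara, {\it Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AT} L. Ambrosio and P. Tilli, {\it Topics on Analysis in Metric Spaces}, Oxford University Press, 2004.

\bibitem{ATo} L. Ambrosio and V. M. Tortorelli, {\it Approximation of functionals depending on jumps by elliptic functionals via $\Gamma$-convergence}, Comm. Pure Appl. Math. {\bf 43} (1990), 999--1036.

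\bibitem{BOO} M. Bonafini, G. Orlandi, and \'E. Oudet, {\it Variational approximation of functionals defined on 1-dimensional connected sets: the planar case}, arXiv:1610.03839.

\bibitem{BLM} M. Bonnivard, A. Lemenant, and V. Millot, {\it On a phase field approximation of the planar Steiner problem: existence, regularity, and asymptotic of minimizers}, Interfaces Free Bound. {\bf 20} (2018), 69--106. Citations refer to the 2016 version, arXiv:1611.07875.

\bibitem{BLS} M. Bonnivard, A. Lemenant, and F. Santambrogio, {\it Approximation of length minimization problems among compact connected sets}, SIAM J. Math. Anal. {\bf 47} (2015), 1489--1529.

\bibitem{CFM} A. Chambolle, L. Ferrari, and B. Merlet, {\it A simple phase-field approximation of the Steiner problem in dimension two}, arXiv:1609.00519.

\bibitem{DLX} C. Dong, Y. Li, and K. Xu, {\it $W^{1,p}$-metrics and conformal metrics with $L^{n/2}$-bounded scalar curvature}, arXiv:1907.12464.

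\bibitem{EG} L. C. Evans and R. F. Gariepy, {\it Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{LS} A. Lemenant and F. Santambrogio, {\it A Modica--Mortola approximation for the Steiner problem}, C. R. Math. Acad. Sci. Paris {\bf 352} (2014), 451--454.

\bibitem{Ma} E. Machefert, {\it Existence and regularity of minimizers for a Plateau approximation problem}, arXiv:2602.08476.

\bibitem{MM} L. Modica and S. Mortola, {\it Un esempio di $\Gamma$-convergenza}, Boll. Un. Mat. Ital. B (5) {\bf 14} (1977), 285--299.

\bibitem{Sw} K. J. Swanepoel, {\it Outer linear measure of connected sets via Steiner trees}, Real Anal. Exchange {\bf 46} (2021), 207--232; arXiv:1908.02230.

\end{thebibliography}

\end{document}
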